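# The Weisfeiler–Leman Dimension of Graph Classes Characterized by two Forbidden Induced Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask on which classes of $(H_1,H_2)$-free graphs the Weisfeiler–Leman algorithm of some fixed dimension decides isomorphism. For all pairs of forbidden graphs but one, up to complementation, we prove an unconditional and explicit dichotomy: the required dimension is either constant or linear in the number of vertices. The classes of constant dimension have polynomial-time isomorphism tests and canonical forms. They include five of the six classes for which Bonamy et al. left the complexity of Graph Isomorphism open.

## 1 Introduction

The $k$-dimensional Weisfeiler–Leman algorithm (WL) is a combinatorial test for Graph Isomorphism (GI) that runs in time $n^{O(k)}$. The *WL dimension* of a graph is the least $k$ for which the test distinguishes it from all non-isomorphic graphs. We study this parameter on the classes of $(H_1,H_2)$-free graphs, that is, of graphs containing neither $H_1$ nor $H_2$ as an induced subgraph.

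Two examples show what can happen. The $(K_4,2P_2)$-free graphs have unbounded clique-width [7]. Still, once a few vertices are individualized, all color classes are independent sets. After color refinement any two classes are joined completely or not at all, since otherwise they contain a $2P_2$. Hence the dimension is bounded.

The $(K_4,K_{1,3})$-free graphs have bounded degree, so Luks' algorithm [15] solves GI on them in polynomial time. However, they include the line graphs of the subdivided Cai–Fürer–Immerman graphs [3], and their dimension is linear.

Thus neither clique-width nor the complexity of GI answers the following question: *Given $H_1$ and $H_2$, how large is the WL dimension of the $(H_1,H_2)$-free graphs?*

**Related work.** Kratsch and Schweitzer [12] began the classification of these classes into polynomial and GI-complete cases. They settled all but finitely many pairs in which neither graph is *basic*, that is, a clique, a pan, or the complement of one of these. Schweitzer [19] removed this restriction. Bonamy et al. [1] reduced the open pairs to six:
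$$(K_3,P_7),\ (K_3,S_{1,2,3}),\ (K_4,S_{1,1,3}),$$
$$(\text{diamond},P_5+P_1),\ (\text{diamond},P_3+P_2+P_1),\ (\text{gem},P_2+P_3).$$

The WL dimension is bounded on proper minor-closed classes [9], on classes of bounded clique-width [10], and on chordal bipartite graphs without a bipartite claw [17]. The corresponding classification of clique-width is surveyed in [7].

**Main result.** We say that a class has *linear dimension* if, for infinitely many $n$, it contains an $n$-vertex graph of WL dimension $\Omega(n)$.

**Theorem 1.** *Suppose that $\{H_1,H_2\}$ is neither $\{K_4,2P_3\}$ nor the pair of their complements. The $(H_1,H_2)$-free graphs have bounded WL dimension if one of the following rows applies, possibly after exchanging $H_1$ and $H_2$ or complementing both. Otherwise they have linear dimension.*

| | $H_1$ is an induced subgraph of | $H_2$ is an induced subgraph of one of |
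|---|---|---|
| 1 | $P_4$ | any graph |
| 2 | some $K_s$ | some $I_t$, $\ P_5$, $\ P_2+I_2$ |
| 3 | $K_5$ | $P_2+P_3$ |
| 4 | pan | some $I_t$, $\ P_7$, $\ S_{1,2,3}$, $\ S_{1,1,3}+P_1$, $\ K_{1,3}+P_3$, $\ K_{1,3}+I_3$ |
| 5 | $K_3+P_1$ | $K_{1,3}$ |
| 6 | diamond | $P_5+P_1$, $\ P_3+P_2+P_1$, $\ P_3+I_3$ |
| 7 | gem | $P_4+P_1$, $\ P_5$, $\ P_2+P_3$ |
| 8 | crossed house | $P_3+I_2$, $\ P_5$, $\ P_2+P_3$ |

The upper bounds hold for arbitrarily colored graphs, so they give polynomial-time canonization [10]. The lower bounds hold for uncolored graphs.

We were not able to decide the pair $(K_4,2P_3)$. As $K_4$ is basic, the dichotomy has no exception in the range treated in [12]. Five of the six pairs above appear in the table. The sixth, $(K_4,S_{1,1,3})$, has linear dimension.

**Technical contribution.** The upper bounds use two tools. The first is a list of properties of minimal counterexamples, which we call cores. The second is a way of individualizing few vertices so that every small configuration that remains has several individualized copies. Together they reduce each case to local arguments about a few color classes.

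Flips between color classes are used as in [10]. Minimal counterexamples to bounds on the dimension appear in [18]. Several lower bounds adapt known reductions, which we credit where they occur.

## 2 Preliminaries

We write $H\le G$ if $H$ is an induced subgraph of $G$, and $+$ for disjoint union. The graphs $I_t,K_t,P_t,C_t$ are the independent set, clique, path and cycle on $t$ vertices. The tree $S_{h,i,j}$ is the claw with legs of lengths $h,i,j$. The *pan*, *diamond*, *gem* and *crossed house* are the complements of $P_3+P_1$, $P_2+I_2$, $P_4+P_1$ and $P_3+I_2$. A *cluster* is a disjoint union of cliques.

A vertex outside a set $M$ is *mixed* on $M$ if it has a neighbor and a non-neighbor in $M$. A *module* is a set on which no vertex is mixed. A graph is *prime* if no proper subset with at least two vertices is a module.

Given $v$ and $v'$, a *private neighbor* of $v$ is a third vertex adjacent to $v$ but not to $v'$. A set *separates* $v,v'$ if it contains a private neighbor of one of them. Otherwise they are *twins* with respect to that set. We often use that, given two equivalence relations with at least two classes each, some pair is inequivalent in both.

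The color classes of a colored graph are its *cells*. We write $G\equiv_kH$ if Duplicator wins the bijective $k$-pebble game. Equivalently, $G$ and $H$ agree on the $k$-variable counting logic $C^k$, or $(k-1)$-WL does not distinguish them [3, 11]. Let $\dim G$ be the least $k$ such that $G\equiv_kH$ implies $G\cong H$.

Individualizing a vertex lowers $\dim G$ by at most one. A *flip* complements the edges inside some cells and between some pairs of cells. It does not change $\dim G$.

**Proposition 1** (known results).

1. *Colored graphs of bounded clique-width have bounded dimension [10]. Boundedness of clique-width is preserved by complementing boundedly many vertex subsets [7].*
2. *The $H_1$- and $H_2$-free graphs have bounded clique-width if $H_1=P_4$, and also for the pairs $(\text{pan},K_{1,3}+I_3)$, $(\text{pan},S_{1,1,3})$, $(K_3+P_1,K_{1,3})$, $(\text{diamond},P_2+P_3)$, $(\text{gem},P_4+P_1)$, $(\text{gem},P_5)$ and $(\text{crossed house},P_3+I_2)$ [7]. So do the bipartite $S_{1,2,3}$-free graphs, the bipartite $(S_{1,1,3}+P_1)$-free graphs [8], and the $(K_3,C_5,S_{1,2,3})$-free graphs [5].*
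3. *A connected pan-free graph is triangle-free or complete multipartite [16].*
4. *Let a bipartite $S_{1,2,3}$-free graph and its bipartite complement be connected and regular on each side. Then one of the two arises from a cycle of length at least 8 by duplicating vertices.*
5. *Let $G$ contain $K_5$ and no crossed house. Then $G$ has an induced complete multipartite subgraph with at least five parts such that every other vertex has neighbors in at most one part. If $G$ is connected and $P_5$-free, and at least three parts have outside neighbors, then its clique-width is bounded [1, Section 3].*

Part 4 is a special case of Lozin's theorem [13]. Its other outcomes, skew joins and paths, are excluded by regularity.

## 3 Hardness results

Fix a connected cubic expander and orient it without sources and sinks. The graph $Z$ of [3] has the following cells.

- For every vertex $v$, the cell $M_v$ consists of the four even subsets of the edges at $v$.
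- For every edge $e$ at $v$, there is a cell $E_{v,e}=\{0,1\}$. A vertex $m\in M_v$ is adjacent to $1$ if $e\in m$, and to $0$ otherwise.

For $e=vw$, the cells $E_{v,e}$ and $E_{w,e}$ are joined by the identity matching. In $Z'$ one of these matchings is twisted. Both graphs are cubic, and $Z\equiv_kZ'$ for some $k=\Omega(|Z|)$.

They are non-isomorphic even without colors (compare [4]). Indeed, the matching edges are those on no 6-cycle, and only in $Z$ can one choose a vertex from each $M_v$ so that the neighborhoods are matched to one another.

We direct the edges of $Z$ along the orientation, as $M_v\to E_{v,e}\to E_{w,e}\to M_w$. Every vertex then has two edges of one direction and a *lone* edge of the other.

Up to Section 3.3, each construction has two steps. Local replacements first turn $Z$ into a graph $F$ of bounded degree from which $Z$ can be recovered. Then we complement edges inside or between boundedly many classes of linear size.

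The replacements and the classes depend only on the cells, so the graphs obtained from $Z$ and $Z'$ are $\equiv_{\Omega(n)}$-equivalent. They are non-isomorphic because $F$ can be recovered. To do so, group together vertices whose neighborhoods differ in $O(1)$ vertices. The edges of $F$ are the pairs that deviate from the majority for their groups.

Call $\{A,B\}$ *hard* if the $(\overline A,B)$-free graphs have linear dimension. By complementation this is symmetric in $A$ and $B$. It is preserved when either graph is enlarged.

### 3.1 Bipartite graphs and line graphs

Let $\mathcal S$ be the class of graphs whose components are paths or subdivided claws. The three constructions of this subsection are those used in [12].

**Lemma 1.** *If $H_1,H_2\notin\mathcal S$, then the $(H_1,H_2)$-free graphs have linear dimension.*

*Proof.* If each edge of $Z$ is subdivided $r$ times, all induced subgraphs on at most $r$ vertices lie in $\mathcal S$. □

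**Lemma 2.** *The pair $\{I_3,B\}$ is hard for $B\in\{3P_2,\ 2P_2+I_2,\ P_4+I_2,\ P_2+I_4,\ 2P_3+P_1\}$. The pair $\{K_{1,3},B\}$ is hard for $B\in\{I_4,\ P_2+I_2,\ 2P_2\}$.*

*Proof.* Subdivide each edge of $Z$ seven times. For the first claim take the bipartite complement. For every bipartition of each listed graph, its bipartite complement has a cycle, a vertex of degree at least four, or two vertices of degree three with a common neighbor. Hence it is not in $\mathcal S$.

For the second claim take the line graph. It has no claw, $K_4$, diamond or $C_4$. □

### 3.2 Split graphs and their relatives

**Lemma 3.** *The pairs $\{2P_2,2P_2\}$ and $\{2P_2,P_2+I_3\}$ are hard. So is $\{P_2+I_2,B\}$ for $B\in\{2P_3,\ P_4+P_2,\ P_6\}$.*

*Proof.* We use constructions from [12], [1] and [6], in this order.

Subdivide each edge once and make the original vertices a clique. The result is split and its independent vertices have degree two. So it has no $2P_2$, $C_4$ or $K_5-e$.

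Subdivide each edge twice and make the original vertices a clique. There is no diamond. Every $P_3$ meets the clique, so there is no $2P_3$.

Subdivide each edge three times, and join the set $A$ of original vertices completely to the set $C$ of midpoints. There is no diamond. Every edge meets $A\cup C$, and every induced $P_4$ meets both $A$ and $C$. This excludes $P_4+P_2$. In a $P_6$ the two end edges would meet the same set, say $A$. A vertex of $C$ on the path would then have neighbors in both end edges, which is impossible. □

### 3.3 Graphs of small clique number

**Lemma 4.** *The following pairs are hard:*

1. *$\{I_4,B\}$ for $B\in\{P_4+P_1,\ 2P_2+P_1,\ P_2+I_3\}$,*
2. *$\{I_5,P_3+I_2\}$,*
3. *$\{I_6,P_2+P_3\}$ and $\{P_4+P_1,2P_2+P_1\}$.*

*Proof.* 1. Subdivide each directed edge twice. The original vertices form class 0, the first subdivision vertices class 1, and the second ones class 2. Turn each class into a clique. There is no $I_4$.

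The neighborhood of an original vertex is a cluster. The neighborhood of any other vertex is a clique, with at most one pendant vertex, together with isolated vertices. So no neighborhood contains $P_4$, $C_4$ or a diamond. This excludes the complements of the three graphs.

2. We use classes $\mathcal A,\mathcal B,\mathcal V$. Replace each vertex of $Z$ by a triangle with one vertex in $\mathcal A$ and two in $\mathcal V$. For the lone edge, attach to the $\mathcal A$-vertex a path with classes $\mathcal B,\mathcal V$. For each other edge, attach to one of the $\mathcal V$-vertices a path with classes $\mathcal B,\mathcal A,\mathcal V$. Join the ends of the two paths that belong to the same edge of $Z$.

In this graph $F$ the sets $\mathcal A,\mathcal B$ are independent and $\mathcal V$ induces a matching. The neighbors of a vertex in any other class form a clique, and no triangle meets all three classes. Now complement the edges between different classes. The result is $K_5$-free.

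In its complement, the ends of an edge between two classes have no common neighbor. The ends of an edge inside a class have common neighbors only in that class, which is complete multipartite. Thus the complement has no crossed house.

3. We follow [1]. Let $\mathcal A$ and $\mathcal B$ be copies of the set of half-edges of $Z$, joined by the identity matching. In $\mathcal A$ join half-edges at the same vertex, and in $\mathcal B$ join half-edges of the same edge. Then complement the edges between $\mathcal A$ and $\mathcal B$.

The clique number is five. The common non-neighbors of an edge lie in one class or number at most two. So there is no $P_2+P_3$.

The complement consists of two complete multipartite graphs joined by a matching. Its neighborhoods are $P_4$-free, so it has no gem. A $2P_2+P_1$ would have three vertices in one class, and these would form a part of $\mathcal A$. The other two would form a part of $\mathcal B$, giving a loop in $Z$. □

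### 3.4 A reduction to $(K_3,2K_{1,3})$-free graphs

The last construction uses unboundedly many classes, joined according to a linear order. It is given in Appendix B.

**Theorem 2.** *The pair $\{I_3,2K_{1,3}\}$ is hard.*

## 4 Structural results and cases of bounded dimension

**Theorem 3.** *The colored $(H_1,H_2)$-free graphs have bounded dimension in the following cases:*

1. *$H_2=P_5$, and $H_1$ is a clique or the crossed house,*
2. *$H_2=P_2+P_3$, and $H_1$ is $K_5$, the gem or the crossed house,*
3. *$H_1=K_3$ and $H_2\in\{S_{1,1,3}+P_1,\ K_{1,3}+P_3\}$,*
4. *$H_1=K_3$ and $H_2\in\{P_7,\ S_{1,2,3}\}$,*
5. *$H_1$ is the diamond and $H_2\in\{I_t,\ P_5+P_1,\ P_3+P_2+P_1,\ P_3+I_3\}$.*

We first develop the tools for the proof.

**Definition 1.** Let $k\ge10$. A *core* (for $k$) is a colored graph of dimension greater than $k$ that is minimal with this property under deleting vertices and refining the coloring.

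Two distinct cells are *partners* if there is both an edge and a non-edge between them. This defines a graph $Q$ on the cells.

A *covering* of a flip $F$ is a partition of the cells into blocks such that the $F$-neighbors of any block in any cell lie in a single block.

An independent cell $W$ is *redundant* in either of the following situations.

- Its only partner induces a perfect matching, and the neighborhoods of the vertices of $W$ in this partner are the matching edges, each occurring once.
- It is joined to a partner $V$ by a perfect matching $\varphi$ or by the complement of one. Moreover, for each other partner $E$, either $N(w)\cap E=N(\varphi(w))\cap E$ for all $w\in W$, or $N(w)\cap E=E\setminus N(\varphi(w))$ for all $w\in W$.

**Lemma 5.** *A core has the following properties.*

1. *Vertices in the same cell satisfy the same formulas of $C^k$.*
2. *Every flip is connected.*
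3. *It is prime.*
4. *The only covering of any flip is the partition into cells.*
5. *No cell is redundant.*

The proof is in Appendix A. By Part 1, the graph inside a cell is regular, and the graph between two cells is regular on each side. By Part 2, $Q$ is connected and each cell has at least two vertices.

Two vertices of one cell have equally many private neighbors in every cell $A$. We call the pair *heavy for $A$* if this number is at least two. Partners are *thick* if one contains a pair that is heavy for the other, and *thin* otherwise.

**Lemma 6.** *In a core, thin partners are joined by a perfect matching or by its complement, a co-matching. If every cell is a clique or has maximum degree at most one, then there are thick partners.*

*Proof.* Let $V,W$ be thin. Two vertices of $V$ that are twins with respect to $W$ would produce a heavy pair in $W$. So the neighborhoods in $W$ are distinct sets of equal size that pairwise differ in one element. Either these sets arise from a common set by adding one element, or they arise by removing one. Regularity now gives the first claim.

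If all partners are thin, the singletons form a covering of a suitable flip. This contradicts Lemma 5. □

**Lemma 7.** *Let $X_0$ be a vertex set of a graph $\Gamma$, and let $c\in\mathbb N$. There is a set $X\supseteq X_0$, of size bounded in terms of $|X_0|$ and $c$, with the following property. Every tuple $T$ of at most $c$ vertices outside $X$ has disjoint copies $T^1,\dots,T^5$ in $X\setminus X_0$ such that, with $T^6=T$:*

1. *all $T^i$ induce the same ordered graph and have the same adjacencies to $X_0$,*
2. *for $i<j$ the adjacencies between $T^i$ and $T^j$ do not depend on $i$ and $j$.*

*Proof.* Classify the tuples outside $X_i$ by the ordered graph they induce and by their adjacencies to $X_i$. Obtain $X_{i+1}$ by adding one tuple from each class. Stop after $5\cdot2^{c^2}$ rounds.

The tuple $T$ has a representative in every round. Later representatives have the same adjacencies to it as $T$ has. Choose five representatives whose adjacencies to $T$ agree. □

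*General proof strategy for Theorem 3.* Suppose that a class has unbounded dimension. It then contains a core $\Gamma$ whose dimension exceeds all constants that occur below. In each case we choose a set $X_0$ of bounded size. A *type* is a maximal set of vertices of $\Gamma-X_0$ with the same neighbors in $X_0$.

We extend $X_0$ to $X$ by Lemma 7 with $c=20$. We individualize $X$, refine the coloring by the formulas of $C^k$, and pass to a core $G$. Its dimension is still large.

Every vertex of $X$ is complete or anticomplete to each cell of $G$. In particular, each cell lies in one type. We write $v^i$ for the $i$-th copy of $v$, where the tuple consists of the vertices under discussion. Note that entries lying in a common cell have, in each $T^j$, the same neighbors in all earlier copies.

It remains to derive a contradiction. This is done in Appendix C. □

## 5 The remaining cases

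We now check that Sections 3 and 4 leave only one pair undecided.

*Proof of Theorem 1.* The rows of the table have bounded dimension by Theorem 3, Proposition 1 and Ramsey's theorem. For $(K_s,P_2+I_2)$ we take complements in Part 5 of Theorem 3. For the pan we use Part 3 of Proposition 1.

Suppose now that the class does not have linear dimension and that Row 1 does not apply. By Lemma 1, one of $H_1,H_2$ lies in $\mathcal S$, and one has its complement in $\mathcal S$. A forest whose complement is a forest is an induced subgraph of $P_4$. So we may write the pair as $(\overline A,B)$ with $A,B\in\mathcal S$, where $\{A,B\}$ is not hard. We are free to exchange $A$ and $B$.

**Case 1: $A\le P_3+P_1$.** Then $I_3\le A$, so $B$ omits $2K_{1,3}$ and the five graphs in the first claim of Lemma 2. We show that Row 4 applies, and may assume that $B$ has an edge. It has at most two nontrivial components.

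Suppose it has two. Neither contains $2P_2$, and there is at most one isolated vertex. If one component contains $P_4$, then $B=P_4+P_2\le P_7$. Otherwise both are stars. Then $B\le K_{1,3}+P_3$ if there is no isolated vertex, and $B\le P_3+P_2+P_1\le S_{1,2,3}$ if there is one.

Suppose it has one. If this is a star, then $B\le K_{1,3}+I_3$. Otherwise there is at most one isolated vertex. For a path we get $B\le P_7$, since $P_8$ and $P_6+P_1$ contain $P_4+I_2$. For a subdivided claw we get $B\le S_{1,2,3}$ or $B\le S_{1,1,3}+P_1$, since
$$3P_2\le S_{2,2,2},\quad P_4+I_2\le S_{1,1,4},\quad 2P_3+P_1\le S_{1,3,3},\quad 2P_2+I_2\le S_{1,2,2}+P_1.$$

**Case 2: $A=I_s$ with $s\ge4$.** Then $B$ is a union of paths that omits $P_4+P_1$, $2P_2+P_1$ and $P_2+I_3$. Hence $B$ is edgeless, or $B\le P_5$, or $B\le2P_3$. Only the last possibility needs attention.

- If $B=2P_3$, then $s=4$ by Lemma 4. This is the excluded pair.
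- If $B=P_3+I_2$, then $s=4$, and Row 8 applies.
- If $B=P_2+P_3$, then $s\le5$, and Row 3 applies.
- Smaller graphs $B$ are covered by Rows 1, 2 and 4.

**Case 3: neither case applies to $A$ or to $B$.** Each of the two graphs has an edge and contains $K_{1,3}$, $I_4$, $P_2+I_2$ or $2P_2$. If one contains a claw, Lemma 2 forces $A=B=K_{1,3}$.

Otherwise both are unions of paths containing $P_2+I_2$ or $2P_2$. By Lemma 3 we may assume that $A$ is $2P_2$-free. If $P_2+I_3\le A$, then $B$ omits $2P_2$, $I_4$ and $P_4+P_1$. So $B=P_2+I_2$, and we exchange the two graphs. Three possibilities are left.

- $A=P_2+I_2$. Then $B$ is as in Case 1 and omits $2P_3$, $P_4+P_2$ and $P_6$. This gives Row 6.
- $A=P_4+P_1$. Then $B$ omits $I_4$, $2P_2+P_1$, $P_4+P_2$ and $P_6$. This gives Row 7.
- $A=P_3+I_2$. As in Case 2, $B\le P_5$ or $B\le2P_3$. By Lemma 3, $B\ne2P_3$. This gives Row 8. □

## 6 Conclusion

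With at most one exception, a class with two forbidden induced subgraphs is either identified by WL of a fixed dimension or requires linear dimension. Unlike a dichotomy between P and GI-completeness, this separation does not depend on the complexity of GI.

The undecided class is that of the $(K_4,2P_3)$-free graphs, on which GI is polynomial [19]. It lies between the bounded case $(K_3,2P_3)$ and the linear case $(K_5,2P_3)$. Besides this class, it would be interesting to know which growth rates occur when more than two subgraphs are forbidden.

## References

[1] M. Bonamy, N. Bousquet, K. K. Dabrowski, M. Johnson, D. Paulusma, and T. Pierron. Graph isomorphism for $(H_1,H_2)$-free graphs: an almost complete dichotomy. *Algorithmica*, 83, 2021. arXiv:1811.12252.

[2] F. Bonomo-Braberman, M. Chudnovsky, J. Goedgebeur, P. Maceli, O. Schaudt, M. Stein, and M. Zhong. Better 3-coloring algorithms: excluding a triangle and a seven vertex path. *Theoretical Computer Science*, 850, 2021.

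[3] J.-Y. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica*, 12, 1992.

[4] Y. Chen, J. Flum, and M. Liu. Some remarks on the uncolored versions of the original CFI-graphs. arXiv:2507.01459.

[5] K. K. Dabrowski, F. Dross, and D. Paulusma. Colouring diamond-free graphs. arXiv:1512.07849.

[6] K. K. Dabrowski, S. Huang, and D. Paulusma. Bounding clique-width via perfect graphs. arXiv:1406.6298.

[7] K. K. Dabrowski, M. Johnson, and D. Paulusma. Clique-width for hereditary graph classes. In *Surveys in Combinatorics 2019*. arXiv:1901.00335.

[8] K. K. Dabrowski and D. Paulusma. Classifying the clique-width of $H$-free bipartite graphs. arXiv:1402.7060.

[9] M. Grohe. *Descriptive Complexity, Canonisation, and Definable Graph Structure Theory*. Cambridge University Press, 2017.

[10] M. Grohe and D. Neuen. Canonisation and definability for graphs of bounded rank width. arXiv:1901.10330.

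[11] L. Hella. Logical hierarchies in PTIME. *Information and Computation*, 129, 1996.

[12] S. Kratsch and P. Schweitzer. Graph isomorphism for graph classes characterized by two forbidden induced subgraphs. arXiv:1208.0142.

[13] V. V. Lozin. Bipartite graphs without a skew star. *Discrete Mathematics*, 257, 2002.

[14] V. V. Lozin and J. Volz. The clique-width of bipartite graphs in monogenic classes. *International Journal of Foundations of Computer Science*, 19, 2008.

[15] E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. *Journal of Computer and System Sciences*, 25, 1982.

[16] S. Olariu. Paw-free graphs. *Information Processing Letters*, 28, 1988.

[17] I. Ponomarenko and G. Ryabov. The Weisfeiler–Leman dimension of chordal bipartite graphs without bipartite claw. arXiv:2006.01678.

[18] T. Schneider and P. Schweitzer. An upper bound on the Weisfeiler–Leman dimension. In *ICALP*, 2025.

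[19] P. Schweitzer. Towards an isomorphism dichotomy for hereditary graph classes. *Theory of Computing Systems*, 61, 2017. arXiv:1411.1977.

## A Proof of Lemma 5

Let $G$ be a core, and let $H\equiv_kG$ with $H\not\cong G$. Duplicator's winning strategy preserves every relation defined by a fixed-point formula with at most $k$ variables. We call such relations definable.

*Part 1.* Refining both colorings by the formulas of $C^k$ preserves equivalence and non-isomorphism. By minimality, this refinement splits no cell.

*Part 2.* Consider a definable equivalence relation with at least two classes. Spoiler can confine the game to one class by always keeping a pebble in it. By minimality, Duplicator's bijections therefore send every vertex to one whose class induces an isomorphic colored graph. Applied to the components of a disconnected flip, this gives $G\cong H$.

*Part 3.* By Part 2, $G$ and its complement are connected. So the maximal proper modules partition $G$, and this partition is definable. Keep one vertex of least color from each module, and color it by the isomorphism type of the module. Do the same in $H$.

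Each winning bijection defines a bipartite multigraph between the modules of $G$ and those of $H$. By the observation in Part 2, its components are regular, so it has a perfect matching. By playing these matchings, Duplicator wins on the quotients. If some module has two vertices, minimality makes the quotients isomorphic, and hence $G\cong H$.

*Part 4.* The finest covering of a flip $F$ is definable. It is the least equivalence relation that relates two vertices of a cell whenever they have related $F$-neighbors.

Since $F$ is connected, every block can be reached from any other block by a walk. The end block is determined by the start block and the sequence of cells visited. Fix a vertex of $G$ and Duplicator's answer to it in $H$. In both graphs, name each block by the least sequence that leads to it from this vertex.

The name of one pebbled vertex determines the names of all vertices, definably. Duplicator may pretend that a pebble initially lies on the fixed vertex and that the board is never empty. Her strategy then preserves names. So the names can be added to the colors, and by minimality they split no cell.

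*Part 5.* The description of a redundant cell $W$ is definable, so it also holds in $H$. It determines each graph, up to isomorphism, from the graph without $W$. By minimality $G-W\cong H-W$, and so $G\cong H$. □

## B A reduction to $(K_3,2K_{1,3})$-free graphs

We prove Theorem 2. As in [14], a chain graph is combined with sparse connections. The vertex set is $X\cup Y\cup R$. We first build a sparse graph $F$ from the following pieces.

- For each base vertex $v$ there is a *hub*. It consists of copies $Z_1\subseteq R$, $Z_2\subseteq X$ and $Z_3\subseteq Y$ of $M_v$. The set $Z_1$ is matched to $Z_2$ and to $Z_3$, while $Z_2$ and $Z_3$ are co-matched.
- For each edge $e$ at $v$ there is a *port*. It consists of matched copies $A\subseteq R$, $A'\subseteq Y$ of $M_v$ and matched copies $V\subseteq X$, $V'\subseteq Y$ of $E_{v,e}$. The edges between $A$ and $V$ are as in $Z$. Inside $A$ we join $m$ to $m\triangle\{e,e'\}$, for a fixed second edge $e'$ at $v$.
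- A *link* is a path with two new inner vertices in $R$. Links join each vertex of $Z_t$ to its copy in the set $A'$ of the $t$-th port at $v$. They also join the sets $V'$ of the two ports of an edge, according to the matching in $Z$.

Number the hubs and ports $1,\dots,r$ and call them groups. Add ten isolated vertices to $X$ and ten to $Y$ in each group. Let $L$ be one more than the number of vertices so far. Add a group $0$ with $2L$ vertices in $X$, and a group $r+1$ with $L$ vertices in $Y$. Finally, writing $X_i,Y_i$ for the parts in group $i$, join $X_i$ completely to $Y_j$ whenever $i<j$.

The graphs obtained from $Z$ and $Z'$ are $\equiv_{\Omega(n)}$-equivalent, since all edges are definable from the colored graphs with few variables. Degrees determine $X$, $Y$, $R$ and the groups of the vertices in $X\cup Y$. These determine $F$ and the roles of its vertices. An isomorphism would therefore give $Z\cong Z'$.

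The graph is triangle-free, since $X$ and $Y$ are independent and no vertex of $R$ has adjacent neighbors.

Every claw contains some $x\in X_i$ and $y\in Y_j$ with $i\le j$. For a center in $X\cup Y$ this holds because the center has at most two neighbors in $R$. A center in $R$ has a neighbor in $X$ and one in $Y$ from its own group.

Take two anticomplete claws, with indices $i\le j$ and $i'\le j'$. Then $j'\le i$ and $j\le i'$, so all four indices agree, for every choice of them. Thus both are claws of $F$ centered in the same group.

Suppose the group is a hub. Write $z_t^m$ for the copy of $m$ in $Z_t$. One claw contains $z_2^m,z_3^{m'}$ and the other $z_2^{m'},z_3^m$, with $m\neq m'$, and they have no further vertices in $Z_2\cup Z_3$. So the first claw contains $z_1^m$ or $z_1^{m'}$. Both have a neighbor in the second claw, a contradiction.

Suppose the group is a port. Each claw contains one of the two vertices of $V$. A claw centered in $A$ also contains a neighbor of the other vertex of $V$. The two claws centered in $V$ are joined by the matching in $A$. This is again a contradiction. □

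## C Proof of Theorem 3

Throughout, $\Gamma$, $X_0$ and $G$ are as in the general proof strategy. We use Lemma 5 and Proposition 1 freely. In particular, $\Gamma$ and $G$ are prime and have large clique-width.

### C.1 Case I: $H_2=P_5$

**Lemma 8.** *Prime $(K_s,P_5)$-free graphs have induced matchings of bounded size.*

*Proof.* Consider a family of pairwise anticomplete connected sets $M_i$, each of size at least two and each containing $K_j$. From a sufficiently large such family we construct a large one with $j+1$ in place of $j$. As $j<s$, this proves the lemma.

Enlarge the sets as far as possible. Choose $w_i$ mixed on $M_i$, and an edge $u_iv_i$ of $M_i$ such that $w_i$ is adjacent to $v_i$ but not to $u_i$. A vertex mixed on two of the sets gives a $P_5$. By maximality $w_i$ has a neighbor in another set $M_{f(i)}$, so it is complete to that set.

Non-adjacent vertices $w_i,w_l$ have no common neighbor $x$ in a third set. If $w_l$ is anticomplete to $M_i$, then $u_iv_iw_ixw_l$ is a $P_5$, and symmetrically. Otherwise $u_iw_lxw_iu_l$ is a $P_5$.

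By Ramsey's theorem there are many pairwise non-adjacent $w_i$. Keep a third of their indices, so that $f(i)$ is never a kept index for a kept $i$. The sets $M_{f(i)}\cup\{w_i\}$ are then pairwise anticomplete and contain $K_{j+1}$. □

Let $\Gamma$ be $(K_s,P_5)$-free. We choose $X_0$ recursively so that all types are independent. Put the ends of an edge into $X_0$. Their neighborhoods have smaller clique number, and the remaining vertices have a smaller maximum induced matching.

Two partners in $G$ contain a $2P_2$ and have different types. So some vertex of $X_0$ is complete to one and anticomplete to the other. This gives a $P_5$. Hence there are no partners, a contradiction.

Now let $\Gamma$ be free of $P_5$ and the crossed house. By the above it contains $K_5$, and we apply Part 5 of Proposition 1. Two parts without outside neighbors would form a module. So at least four parts have outside neighbors, and the clique-width is bounded.

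### C.2 Case II: $H_2=P_2+P_3$

**Lemma 21.** *Prime $(P_2+P_3)$-free graphs that contain $K_5$ and omit the gem or the crossed house have bounded clique-width.*

*Proof.* We first find a complete multipartite subgraph $L$ with at least five parts such that every other vertex has neighbors in at most one part. For the crossed house this is Proposition 1.

For the gem, let $K$ be a maximum clique. For $u\notin K$ let $K_u=N(u)\cap K$. Suppose that $K_u$ and $K_v$ intersect. Since the neighborhood of a common neighbor is $P_4$-free, and there is no $P_2+P_3$, we have:

1. If $u,v$ are non-adjacent, then $K_u,K_v$ are nested and the larger one misses exactly one vertex of $K$.
2. If $u,v$ are adjacent, then $K_u=K_v$ or $K_u\cup K_v=K$.

For $x\in K$, let the part $A_x$ consist of $x$ and the vertices whose only non-neighbor in $K$ is $x$. The parts are independent since $K$ is maximum, and pairwise complete by (1). Let $L$ be their union.

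Consider $u\notin L$. If $K_u=\{x\}$, then by (2) all its neighbors in $L$ lie in $A_x$. If $K_u=\emptyset$, it cannot have neighbors $b\in A_x$ and $c\in A_y$ with $x\ne y$. Otherwise $u,c,z,y$ is a $P_4$ in $N(b)$, for any third $z\in K$.

Call $u$ *wide* if $|K_u|\ge2$. By (1) and (2), a wide vertex is complete to the parts meeting $K_u$ and anticomplete to the other parts, of which there are at least two. Apply (1) and (2) to the maximum cliques in $L$. They show that no non-wide vertex outside $L$ has a neighbor in a part meeting $K_u$. They also show that the sets $K_u,K_v$ of two wide vertices are equal, are disjoint, or cover $K$.

Let $u$ be wide. If $K_u$ is equal to or disjoint from the set of each wide vertex, the parts meeting $K_u$ form a module. Otherwise, $K_u\cap K_v\neq\emptyset$ and $K_u\cup K_v=K$ for some wide $v$. Then the set of any wide vertex that meets $K\setminus K_u$ contains all of it, and the parts meeting $K\setminus K_u$ form a module. So there are no wide vertices, and $L$ is as required.

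By primality, at most one part has no outside neighbor. The graph outside $L$ is a cluster, since a $P_3$ there is anticomplete to two parts. Suppose it is independent. Then complementing $L$ leaves components that are bipartite $(P_2+P_3)$-free graphs with one side complemented. These have bounded clique-width.

Otherwise let $uv$ be an edge in a component $D$ of this cluster. A vertex $z$ attached to a part untouched by $u,v$ is the end of a $P_3$ whose other two vertices lie in untouched parts. So $z\in D$. Repeating this with an edge between two such vertices shows that all attached vertices lie in $D$. Thus the graph is $L\cup D$.

A part with two vertices would give a $P_3$ in $L$ anticomplete to an edge of $D$. So the graph consists of two cliques joined by a star forest, and its clique-width is bounded. □

It remains to treat a $(K_5,P_2+P_3)$-free graph $\Gamma$. We choose $X_0$ recursively so that every type is a cluster. Indeed, the vertices anticomplete to a $P_3$ form a cluster, and neighborhoods have smaller clique number. Vertices of the same type in different tuples $T^i$ are then non-adjacent, since otherwise there is a $K_5$.

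We repeatedly use the following fact.

**(a)** *If $y\in G$ is mixed on an edge $e$ inside a cell $D$, then $y$ has a neighbor in every copy of $e$ and in every edge of $D$. Moreover $y^1$ is complete to $D$.*

Indeed, $y$ and $e$ form a $P_3$, so $y$ has a neighbor in each copy of $e$. It then forms a $P_3$ with two copies, which gives the claim for $D$. Likewise $y^1$ has a neighbor in $e$.

**Step 1: heavy pairs.** Let $v,v'\in V$ be heavy for $A$, where $A=V$ is allowed. Let $a_1,a_2$ and $b_1,b_2$ be their private neighbors in $A$. We claim that $\{v,a_1,a_2\}$, $\{v',b_1,b_2\}$ and their copies are pairwise anticomplete triangles. This is clear if $V$ and $A$ have the same type, so assume they do not.

Suppose $b_1b_2$ is an edge. By (a), $v$ is mixed on no edge of $A$. Since $v$ is anticomplete to $b_1b_2$, its neighbors in the type of $A$ form a clique. So $a_1a_2$ is an edge, and $v$ has no neighbor among the copies of the $a_j$ and $b_j$. The same argument applies to $v'$ and within each copy. Different copies of the six vertices are thus anticomplete, so they contain no $P_3$. The claim follows. The case of an edge $a_1a_2$ is symmetric.

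Suppose neither pair is an edge. We show that, up to exchanging $v$ and $v'$, the vertex $v^1$ is complete to $A$ and $v$ is adjacent to $b_1^1$. Then $b_1v^1b_2$ and $vb_1^1$ form a $P_2+P_3$.

- If $vv'$ is an edge, then $a_1,b_1$ are mixed on it. By (a), $a_1^1,b_1^1$ are complete to $V$, and one of $v^1,v'^1$ is complete to $A$.
- Otherwise the edge $v'b_1$ has a neighbor in $a_1va_2$, so we may assume that $a_1b_1$ is an edge. Both $v,v'$ are mixed on it. By (a), $v^1,v'^1$ are complete to $A$, and one of $a_1^1,b_1^1$ is complete to $V$.

This proves the claim. In particular, thick partners together induce a cluster and are not both independent. A heavy pair exists by Lemma 6, since a cell with two triangles in different components contains one. Fix it, and include its six vertices in all tuples.

**Step 2: the cluster $S$.** Take four copies of the two triangles. Let $S$ be the set of vertices of $\Gamma$ anticomplete to at least one of them, and let $Y$ be the rest. Each cell lies in $S$ or in $Y$, and $V,A\subseteq S$.

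A vertex of $S$ has neighbors in at most one of the four triangles. So any three vertices of $S$ are anticomplete to a common triangle, and $S$ is a cluster. A vertex of $Y$ forms a $P_3$ with any two of the triangles. Hence:

**(b)** *A vertex of $Y$ has at most one non-neighbor in each clique of $S$.*

Thus $Y$ consists of the vertices with neighbors in both triangles of a copy. So copies of vertices of $S$ lie in $S$, and copies of vertices of $Y$ lie in $Y$.

Let $C_1,\dots,C_m$, with $m\ge2$, be the components of $G[S]$ that meet $V$. Let $\mathcal C$ be the set of cells they meet. A partner of $A$ in $Y$ forms a $P_3$ with $A$, so it is thin. By (b) it is co-matched to $A$. Since $a_1,a_2$ are not twins, such a partner $W$ exists.

We claim that $|C_i|=3$. Otherwise $|C_i|=4$, and each vertex of $Y$ misses exactly one vertex in each $C_i$. The copy of a vertex of $W$ shows that some cell meets $C_i$ exactly once. So all cells of $\mathcal C$ other than $A$ do.

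A vertex of $W$ misses only one vertex of $A$. So $W$ is also a partner of some other cell $D\in\mathcal C$. As $|D|=m<|W|$, the two are thick. By Step 1 there is an edge in $W$ whose ends have the same single neighbor in $D$. In another $C_i$ both ends are complete to the same three vertices, giving a $K_5$.

So either $\mathcal C=\{A\}$, or $\mathcal C=\{V,A\}$ with $V$ meeting each $C_i$ once.

**Step 3: two observations.** Let $U\subseteq Y$ be a thin partner of $D\in\mathcal C$ that is complete to the other cell of $\mathcal C$, if there is one.

**(c)** *$U$ is independent.*

Suppose $yy'$ is an edge in $U$. By (a), $U$ is co-matched to $D$. Also by (a), we may assume that $y^1$ is complete to $D$. Let $z\in D$ be the non-neighbor of $y$. By (a), $z^1$ is adjacent to $y$.

Choose $C_i\not\ni z$. Then $y^1$ is complete to $C_i^1$. The vertices $y,y'$ have the same neighbors in $C_i^1$, so $y$ misses some $s\in C_i^1$. Now $zy^1s$ and $yz^1$ form a $P_2+P_3$.

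**(d)** *Every other partner $E$ of $U$ has neighbors in $D$.*

Choose $u,u'\in U$ that are separated by $E$ and whose private neighbors $z,z'\in D$ lie in different $C_i$. Let $e\in E$ be private to $u$. Then $e$ is adjacent to $z$ or $z'$, since otherwise $zue$ and $u'z'$ form a $P_2+P_3$.

If $\mathcal C=\{A\}$, then $W$ is independent and not redundant, so it has another partner. By (d) that partner lies in $Y$. Hence $G$ has an edge inside $Y$. By (b) its first copy is complete to $A$, giving a $K_5$.

So $\mathcal C=\{V,A\}$. As $V$ is not redundant, it has a partner $U\subseteq Y$.

**Step 4: $U$ is thin.** Otherwise Steps 1 and 2 also apply to $V,U$. They give a second cluster $S'$, in which each vertex of $V$ forms a triangle with an edge of $U$.

A vertex $u\in U$ has one neighbor in $V$, say in $C_i$. By (b) it is complete to $A\setminus C_i$. As there is no $K_5$, the cells $U$ and $A$ are co-matched. So a flip of $G[V\cup A\cup U]$ has $m$ components.

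The set $A\cup U$ contains a $K_4$. By (b), the copy of a vertex of $G$ outside $S\cup S'$ would be complete to it. So $G\subseteq S\cup S'$.

The partners of $V$ are therefore $A$ and $U$. A partner of $A$ outside $S$ has neighbors in $V$ by (b), so it is $U$. The symmetric statement holds for $U$. Hence $G=V\cup A\cup U$, and $G$ has a disconnected flip, a contradiction.

**Step 5: $U$ is redundant.** Every partner of $V$ in $Y$ now has size $m$. So it is complete to $A$, and independent by (c). Let $E\ne V$ be a partner of $U$. By (d), $E\subseteq Y$ and $E$ has neighbors in $V$.

Suppose $E$ is complete to $V$. As there is no $K_5$, it is a partner of $A$. Then $E$ has size $2m$ and is independent by (c). So $U,E$ are thick and independent, contradicting Step 1.

Hence $E$ is a partner of $V$, and $U,V,E$ are pairwise thin. No triangle meets all three cells, since it would extend to a $K_5$. By the proof of (d), the two vertices of $E$ that separate $u,u'$ also separate the two corresponding vertices of $V$.

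For $m\ge3$, the three bijections between $U,V,E$ therefore commute. For $m=2$ they can be chosen to commute. Thus $U$ is redundant, a contradiction.

### C.3 Case III: $H_1=K_3$ and $H_2$ is disconnected

**The case $H_2=S_{1,1,3}+P_1$.** Let $X_0$ be an induced $S_{1,1,3}$ in $\Gamma$. Every induced $S_{1,1,3}$ is dominating, so all types are independent.

By Lemma 6 there is a pair $v,v'\in V$ that is heavy for a cell $A$, with private neighbors $a_1,a_2$ and $b_1,b_2$. Let $y\in X_0$ be complete to $V$. Then $\{v,a_1,a_2,y,v',b_1\}$ induces $S_{1,1,3}$. So every vertex of the type of $A$ is adjacent to $v$ or $v'$. The same holds for each copy.

Consequently, copies of the $a_j$ and $b_j$ are adjacent to all later copies of $v$ and $v'$. Also, we may assume that each $v^i$ is adjacent to all later copies of the $b_j$. Put $u_i=v^i$ and $B_i=\{b_1^i,b_2^i\}$ for $1\le i\le5$. Then $u_i$ is anticomplete to $B_i$ and complete to every other $B_j$.

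For distinct $i,j,l$, the vertices $u_i,u_j$, the set $B_j$, and one vertex from each of $B_i,B_l$ induce $S_{1,1,3}$. We claim that every vertex $z$ is adjacent to at least three $u_i$ or complete to at least three $B_i$.

If $z$ has neighbors in at most one $B_i$, domination by these subgraphs gives the first alternative. Otherwise $z$ has no neighbor among the $u_i$. Suppose it has non-neighbors in three sets $B_i$. By domination it is then mixed on some set, say on $B_1=\{p,q\}$ with $z$ adjacent to $p$.

Take a neighbor $r$ and non-neighbors $s,t$ of $z$ in the other sets. The center $u_1$, the leaves $s,t$ and the leg $r,z,p$ form an $S_{1,1,3}$ anticomplete to $q$. This proves the claim.

Two vertices satisfying the same alternative have a common neighbor. So $\Gamma$ is bipartite, and its clique-width is bounded.

**The case $H_2=K_{1,3}+P_3$.** The graph $\Gamma$ contains a claw, since otherwise its degree is at most two. The vertices anticomplete to the claw induce a graph of maximum degree at most one.

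For each vertex $c$ of the claw, choose a neighbor $z_c$ that touches as many edges of this graph as possible. Any other neighbor $z$ of $c$ touches at most two edges not touched by $z_c$. Otherwise $z_c$ touches an edge not touched by $z$, and we get $K_{1,3}+P_3$.

Let $X_0$ consist of the claw and the $z_c$. Let $R$ be the type with no neighbor in $X_0$. All other types are independent, and every vertex has at most two neighbors on the edges of $R$.

A non-independent cell is a perfect matching in $R$. By the degree bound just obtained, its vertices and their copies have no neighbors in other tuples $T^i$. Such a cell has no vertex $v$ with two neighbors in another cell. Otherwise there is a claw at $v$ anticomplete to the copy of a $P_3$. So heavy pairs lie in independent cells.

**Claim.** *Let $v,v'\in V$ be heavy for $A$, with private neighbors $a_1,a_2$ and $b_1,b_2$ in $A$. Every further private neighbor $d$ of $v$ lies outside $A$ and is adjacent to $b_1$ or $b_2$. In particular, the cell of $d$ is a partner of $A$.*

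If $A$ is independent, compare the claw $\{v,a_1,a_2,d\}$ with the path $b_1v'b_2$. Now let $A$ be a matching. Then $d\notin A$, and the copies of $v,v'$ are independent. Comparing the claw in one copy with $a_1va_2$ in another shows that $d^i$ is adjacent to $v^j$ for all $i\neq j$. The claw $\{d^1,v^2,v^3,v^4\}$ must have a neighbor in $b_1^1v'^1b_2^1$. This proves the claim.

Call a vertex of $G$ *settled* if it gets its own color after individualizing a certain bounded set and refining. We show that all vertices can be settled, which bounds $\dim G$. We use that a set of mutual partners has bounded size. It has at most two cells in $R$ and at most one in each other type.

*Suppose all cells have fewer than 60 vertices.* Call a partner $A$ of $V$ *coarse for $V$* if it contains twins with respect to $V$. Then every vertex of $A$ has such a twin, so every pair of $V$ separated by $A$ is heavy. By the claim, all other partners of $V$ are partners of $A$.

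Individualize all vertices of one cell $V_0$ and of its coarse partners. These partners are mutual partners, so this is a bounded set. Let $\Delta$ be the component of $V_0$ in the subgraph of $Q$ induced by the completely settled cells.

A cell $A\notin\Delta$ with a partner in $\Delta$ contains twins with respect to all of $\Delta$. So it is coarse for each of its partners in $\Delta$. By connectivity it is a coarse partner of $V_0$, and hence was individualized. Thus $\Delta$ contains all cells.

*Suppose some cell has at least 60 vertices.* Let $F$ be the flip in which all densities are at most $1/2$. Let $d$ be the $F$-degree from a cell $V$ into a partner, and $\delta$ the density. Averaging the number of private neighbors over all pairs in $V$ gives $d(1-\delta)<2$. So $d\le3$.

Thus the sizes of partners differ by a factor of at most three. If $|V|\ge8$, two of the $F$-neighborhoods are disjoint, and so $d\le2$.

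Let $A$ be a largest cell and $V$ a smaller partner. Then the vertices of $V$ have disjoint $F$-neighborhoods of size two in $A$. By the claim, all other partners of $V$ are partners of $A$. So every cell is largest or a partner of a largest cell. In particular, every cell has at least 20 vertices.

Call a vertex *good* if it and all its $F$-neighbors are settled. For a fixed vertex, the cells in which it has two $F$-neighbors are mutual partners by the claim. So we can make it good by individualizing a bounded set.

Let $b$ be good, and let $u$ be an $F$-neighbor of $b$. We show that $u$ is good. A unique $F$-neighbor of $u$ in a cell is settled. Suppose $u$ has two $F$-neighbors $a_1,a_2$ in a cell $A$. It suffices to settle one of them, and we may assume $b\notin A$.

Choose $u'$ in the cell of $u$ that is not $F$-adjacent to $b$, and whose $F$-neighbors $b_1,b_2\in A$ differ from $a_1,a_2$ and are not $F$-adjacent to $b$. At most nine vertices are excluded. The pair $u,u'$ is heavy for $A$, and $b$ is private to one of them.

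By the claim and triangle-freeness, $b$ is mixed on $\{a_1,a_2,b_1,b_2\}$. So $b$ is $F$-adjacent to $a_1$ or $a_2$, which is therefore settled. Since $F$ is connected, all vertices are good.

### C.4 Case IV: $H_1=K_3$ and $H_2\in\{P_7,S_{1,2,3}\}$

We begin with bipartite $P_7$-free graphs. This class is closed under bipartite complementation.

**Lemma 22.** *Let a bipartite $P_7$-free graph be regular on each side, with positive density at most $1/2$. Then it is disconnected.*

*Proof.* Suppose it is connected, with sides $V,W$, and let $d$ be the degree on $V$. Choose $v,v'\in V$ for which $I=N(v)\cap N(v')$ is non-empty and as small as possible.

We have $|I|\le d/2$. Otherwise having a common neighbor is transitive, and all pairs have more than $d/2$ common neighbors. But the average is at most $d/2$.

Let $P,P'$ be the sets of private neighbors of $v,v'$, and let $O$ be the rest of $W$. The set $O$ is non-empty.

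A vertex $u$ with a neighbor $o\in O$ and a neighbor outside $O$ is complete to $I$. If $u$ has no neighbor in $P\cup P'$, this follows from minimality. Otherwise, since $|P\cup P'|\ge d$, we may assume it has a neighbor $p\in P$ and a non-neighbor $p'\in P'$. A non-neighbor $i\in I$ would give the path $oupviv'p'$.

By connectivity such $u$ and $o$ exist. Pick $i\in I$ and $p\in P\setminus N(u)$. By regularity, $o$ has a neighbor $u_0$ and $p$ has a neighbor $u_1$, both non-adjacent to $i$. Then $u_0$ has neighbors only in $O$, and $u_1$ has none in $O$. So $u_0ouivpu_1$ is a $P_7$. □

**Lemma 23.** *There is no $P_7$-free core that is bipartite with each cell on one side.*

*Proof.* Let $G$ be one. Call two partners *binary* if they induce two disjoint complete bipartite graphs. By Lemma 22, any other two partners induce a graph of density less than $1/2$ that is disconnected, or the bipartite complement of such a graph.

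Let $R$ be a connected set of at least two cells in $Q$ such that $G[R]$ is disconnected. Call its components *sheets*, and let $m$ be their number. Every sheet meets every cell of $R$.

**Claim.** *Let $U\notin R$ be a partner of $W\in R$, and suppose $G[R\cup U]$ is connected. Then $m=2$. Moreover, either $U,W$ are binary and split $W$ as the sheets do, or $W$ is binary with all its partners in $R$.*

In this proof, "complete" and "mixed" refer to the side opposite to $U$. If $u\in U$ is mixed on a sheet, it starts an induced path $uk_1k_2k_3$ into that sheet. So $u$ is mixed on at most one sheet.

Let $t$ be the number of sheets touched by a vertex of $U$. Contracting the sheets gives a connected $P_7$-free bipartite graph that is regular on each side. So $t>m/2$ by Lemma 22.

Suppose $t<m$. If $u$ is mixed on a sheet, take $u'\in U$ that does not touch this sheet. By counting, $u'$ has a neighbor $y$ in a sheet to which $u$ is complete, and a neighbor $y'$ in a sheet that $u$ does not touch. Then $k_3k_2k_1uyu'y'$ is a $P_7$.

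If no vertex is mixed, take $u,u'$ touching different sets of sheets. We get a path $z_1y_1uy_2u'y_3z_3$ through a sheet touched only by $u$, a common sheet, and a sheet touched only by $u'$.

So $t=m$. Take $u,u'$ mixed on different sheets $K_1,K_2$, with non-neighbors $y_1\in K_1\cap W$ and $y_2\in K_2\cap W$ respectively. Let $z_i$ be a neighbor of $y_i$ in $K_i$. For $y$ in a third sheet, $z_1y_1u'yuy_2z_2$ is a $P_7$. Hence $m=2$.

If $u$ has no neighbor in $K_1\cap W$, the first alternative holds. Otherwise let $y$ be such a neighbor. The same path shows that $y$ is adjacent to every choice of $z_1$. By regularity, $y$ and $y_1$ are twins in $G[R]$. This holds for all choices of $y$ and $y_1$, which gives the second alternative. The claim is proved.

Call the components of the non-binary edges of $Q$ *regions*. Let $R$ be a region with at least two cells. After a bipartite complementation if necessary, two of its non-binary partners induce a disconnected graph. Add the other cells one by one along non-binary edges. By the claim, $G[R]$ is disconnected.

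As $G$ has no disconnected flip, there are binary partners, and every region is incident with a binary edge of $Q$. We show that all binary edges at a region split its cells in the same way.

For a region with one cell, two different splittings give an induced $C_8$, which contains $P_7$.

For a larger region $R$, let $U$ be the other end of a binary edge at $R$. Then $G[R]$ or $G[R\cup U]$ has exactly two components, and they induce the splitting given by $U$. For $U\notin R$ this follows from the claim. Applying the claim to this graph shows that every other binary edge at $R$ induces the same splitting.

So every cell is split into two blocks. Flip the non-binary pairs in the complemented regions, and all completely joined pairs. The blocks form a covering of this flip, a contradiction. □

If $\Gamma$ is bipartite, individualizing one vertex separates its sides. So we may assume that $\Gamma$ is not bipartite. For $S_{1,2,3}$ we may assume that it contains a $C_5$.

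**Choice of $X_0$.** We make all types independent. For $P_7$ the structure used here is similar to that in [2].

Suppose $\Gamma$ is $P_7$-free without $C_5$. It contains an induced cycle $c_0\dots c_6$. A vertex $z$ with neighbors on it has exactly two, say $c_0$ and $c_2$. A neighbor $u$ of $z$ with no neighbor on the cycle gives the path $uzc_2c_3c_4c_5c_6$. So the cycle is dominating, and we take it as $X_0$.

Now let $C=c_0\dots c_4$ be an induced cycle. Let $M$ be a nontrivial component of the vertices anticomplete to $C$. Let $z$ have neighbors in $M$ and on $C$. We may assume that its neighbors on $C$ are $c_0$ and possibly $c_2$.

There is an induced path $zuu'$ into $M$. Together with $c_0,c_1,c_3,c_4$ it induces $S_{1,2,3}$. So for $H_2=S_{1,2,3}$ there is no such $M$, and we take $X_0=C$.

For $H_2=P_7$, note that $z$ starts an induced $P_4$ along $C$. So it starts none into $M$, and its neighbors cover all edges of $M$. Two neighbors $z,z'$ of the same $c_i$ touch nested sets of such components, since otherwise there is a path $u'uzc_iz'ww'$. Let $X_0$ consist of $C$ and, for each $c_i$, a neighbor touching the most components.

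**Double paths.** Write $N(A)$ for the set of neighbors in $X_0$ of a cell $A$. For partners, these sets are disjoint and not both empty.

Let $A,D$ be distinct partners of $B$. A *double path* is an induced $2P_3$ with components $abd$ and $a'b'd'$, where $a,a'\in A$, $b,b'\in B$ and $d,d'\in D$. If $A,D$ are not partners, they are anticomplete, and a double path exists.

**Lemma 24.** *Suppose there is a double path and $N(A)\ne N(D)$. Then $H_2=S_{1,2,3}$. Moreover, for some $i$, we have $N(B)=\{c_{i-1},c_{i+1}\}$, and $N(A),N(D)$ differ exactly in $c_i$.*

*Proof.* Let $x\in N(A)\setminus N(D)$. Then $dbaxa'b'd'$ is a $P_7$. So $H_2=S_{1,2,3}$, and we may assume $x=c_0$.

Every $c\in N(B)$ is adjacent to $x$. Otherwise $b$ is the center of an $S_{1,2,3}$ with legs $d$; $\,a,x$; and $c,b',d'$. Both $c_1$ and $c_4$ lie in $N(B)\cup N(D)$. Otherwise one of them is the short leg of an $S_{1,2,3}$ centered at $x$.

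Suppose $c_1\in N(D)$. The same statements for $c_1$ give $N(B)=\emptyset$ and $c_2\in N(A)$. Then also $c_4\in N(D)$, and so $c_3\in N(A)$. This gives a triangle. The case $c_4\in N(D)$ is symmetric.

So $N(B)=\{c_1,c_4\}$. Only $c_0$ is adjacent to both of these vertices, so $N(A),N(D)$ differ only in $c_0$. □

For $S_{1,2,3}$ we need one more observation.

**(e)** *Let $u$ have no neighbor on $C$. If $u$ is adjacent to one vertex $w$ whose only neighbor on $C$ is $c_i$, then it is adjacent to every such vertex $w'$.*

Otherwise $c_i$ is a center with legs $w'$; $\,w,u$; and $c_{i+1},c_{i+2},c_{i+3}$.

So cells with the sets $\emptyset$ and $\{c_i\}$ are never partners. By Lemma 24, no triangle of $Q$ has a double path.

**Lemma 25.** *In a $(K_3,S_{1,2,3})$-free graph, no vertex $v$ has neighbors on both sides of an induced even cycle of length $n\ge8$, or of the bipartite complement of such a cycle.*

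*Proof.* Let the cycle be $u_0,u_1,\dots$, with indices modulo $n$. We may assume that $u_0,u_g$ are consecutive neighbors of $v$, with $g\ge3$ odd. If $g\ge5$, then $u_0$ is a center with legs $u_{-1}$; $\,v,u_g$; and $u_1,u_2,u_3$.

Let $g=3$. Then $v$ is adjacent to $u_{-2}$, since otherwise $u_0$ has legs $u_1$; $\,u_{-1},u_{-2}$; and $v,u_3,u_4$. Symmetrically $v$ is adjacent to $u_5$, so $n\ge10$. Now $v$ has legs $u_{-2}$; $\,u_5,u_6$; and $u_0,u_1,u_2$.

In the bipartite complement, triangle-freeness lets us assume that the neighbors of $v$ are $u_0$, $u_1$ and possibly $u_{-1}$. Then $u_0$ has legs $u_3$; $\,u_5,u_2$; and $v,u_1,u_4$. □

**Triangles in $Q$.** Let $A,B,D$ be mutual partners. Any two of them induce a disconnected graph if their density is at most $1/2$. If it is larger, their bipartite complement is disconnected. For $P_7$ this is Lemma 22. For $S_{1,2,3}$ it follows from Lemma 25 and Part 4 of Proposition 1.

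Let $B,D$ have the largest density. By triangle-freeness, the other two densities are at most $1/2$. Choose $b,b'\in B$ in different components of $G[A\cup B]$. Choose them also in different components of $G[B\cup D]$, or of its bipartite complement if the density exceeds $1/2$.

Write $N_D(x)=N(x)\cap D$. As there is no double path, we may assume that $N_A(b)$ is complete to $N_D(b')\setminus N_D(b)$. Let $a\in N_A(b)$.

- If the density of $B,D$ exceeds $1/2$, then $N_D(a)=D\setminus N_D(b)$ by triangle-freeness.
- Otherwise $N_D(a)=N_D(b')$ by maximality of the density. So $A,D$ have the same density as $B,D$.

In both cases, the neighbors of $b$ in $A$ are twins with respect to $D$. By Lemma 5 this holds for every $b\in B$. By symmetry it also holds with $B$ and $D$ exchanged.

So $G[A\cup B]$ and $G[A\cup D]$ are disjoint unions of complete bipartite graphs, and they partition $A$ in the same way. In the first case, the formula for $N_D(a)$ determines $G[B\cup D]$. In the second, all three densities agree, and the argument applies with any cell in the role of $A$.

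We conclude that two vertices of one cell are twins with respect to the second cell exactly if they are twins with respect to the third. After identifying twins, any two of the three cells are matched or co-matched.

Any further partner $E$ of $B$ is a partner of $A$ or $D$. Otherwise Lemma 24, applied to $E,B,A$ and to $E,B,D$, shows that $N(A)$ and $N(D)$ differ in at most one vertex. This is impossible by (e).

As $Q$ is connected, all its edges lie in triangles, and each cell has the same twins with respect to all its partners. Since $G$ is prime, there are no such twins. So all partners are thin, contradicting Lemma 6.

**The graph $Q$ has no triangle.** Now Lemma 24 applies to every path $A,B,D$ in $Q$. If always $N(A)=N(D)$, then $G$ lies in two types and is bipartite. This contradicts Lemma 23 or Proposition 1.

Otherwise $H_2=S_{1,2,3}$. By symmetry, there is such a path with $N(B)=\{c_1,c_4\}$ and $N(A)=N(D)\cup\{c_0\}$, where $N(D)$ is $\{c_2\}$ or $\emptyset$.

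Let $N(D)=\{c_2\}$. Applying Lemma 24 along $Q$ shows that each edge of $Q$ joins a cell with set $\{c_1,c_4\}$ or $\{c_4\}$ to one with set $\{c_2\}$ or $\{c_0,c_2\}$. So $G$ lies in the neighborhoods of $c_2$ and $c_4$, and is bipartite.

Let $N(D)=\emptyset$. Then each edge of $Q$ joins a cell with set $\{c_1,c_4\}$ to one with set $\{c_0\}$ or $\emptyset$. Fix $w\in A$. By (e), $G$ is bipartite unless some cell with set $\emptyset$ is complete to $w$.

In that case $Q$ has a path $E,B',E'$ in which $E$ has set $\emptyset$ and is complete to $w$, while $E'$ has set $\emptyset$ or $\{c_0\}$ and is anticomplete to $w$. By triangle-freeness $w$ is anticomplete to $B'$. The vertex $c_1$ is complete to $B'$ and not adjacent to $w$. The first $S_{1,2,3}$ in the proof of Lemma 24, with $x=w$ and $c=c_1$, gives a contradiction.

So $G$ is bipartite in both cases, and its clique-width is bounded.

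### C.5 Case V: $H_1$ is the diamond

In a diamond-free graph every neighborhood is a cluster. A vertex outside a maximal clique has at most one neighbor in it. In particular, two partners that are cliques are thin.

For $H_2=I_t$, let $X_0$ contain a maximal independent set and one vertex from each component of the neighborhood of each of its vertices. All types are then cliques, contradicting Lemma 6.

Now let $H_2=H'+P_1$ with $H'\in\{P_5,\ P_2+P_3,\ P_3+I_2\}$. By Case IV and Proposition 1, $\Gamma$ contains a triangle and an induced $H'$. The latter is dominating. Put both into $X_0$, so that every type lies in a neighborhood. We enlarge $X_0$ in three steps.

**Step 1: all types become cliques or independent sets.** Let $x$ be a vertex of the copy of $H'$. If $N(x)$ has at most three nontrivial components, add one vertex from each to $X_0$.

Otherwise let $C_1,C_2,\dots$ be these components. Choose $w_i$ mixed on $C_i$. It is not adjacent to $x$, and it has at most one neighbor in each $C_j$. So $w_1$ forms a $P_3$ with $C_1$ and has non-neighbors in all other $C_j$. This excludes $H_2=P_3+I_3$.

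For $H_2=P_3+P_2+P_1$, the non-neighbors of $w_1$ in $N(x)\setminus C_1$ are independent. Its neighbors there are independent too. So it suffices to add $w_1$ and a vertex of $C_1$.

For $H_2=P_5+P_1$, each $w_i$ has a neighbor $c_i$ in $C_i$ and none in any other $C_j$. Otherwise it is the middle of a $P_5$ that is anticomplete to a vertex of a third component. Let $c_i'\in C_i\setminus\{c_i\}$. An edge $w_iw_j$ gives the path $c_i'c_iw_iw_jc_j$, which is anticomplete to a third component. So the $w_i$ are independent. But then $w_1c_1xc_2w_2$ is anticomplete to $w_3$.

**Step 2: a clique type and an independent type.** Let $K$ be a maximal clique containing a given clique type with at least two vertices. Let $I$ be an independent type. We claim that at most four vertices of $K$ have two neighbors in $I\setminus K$, and we add them to $X_0$.

Suppose $v_1,\dots,v_5\in K$ have such neighbors $a_i,a_i'$. Then $P_3+I_3$ is present, so $H_2$ is one of the other two graphs.

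Let $M$ be the set of neighbors of $v_1$ outside $K$ that are anticomplete to $a_2,\dots,a_5$. It is a cluster containing the non-adjacent vertices $a_1,a_1'$. By primality some vertex $u$ is mixed on $M$, and $u\notin K$. Since the complement of $M$ is connected, there are non-adjacent $a,b\in M$ with $u$ adjacent to $a$ but not to $b$.

Suppose that for some $i\ge2$, the vertex $u$ is adjacent to $a_i$ but not to $v_i$. Then $b$ is anticomplete to the path $aua_iv_iv_j$, for a suitable $j$. Also $b$, the path $aua_i$ and a suitable edge of $K$ form $P_3+P_2+P_1$.

Otherwise $u$ is not adjacent to $v_1$, as it would then lie in $M$. So we may assume that $u$ is anticomplete to $v_i,a_i$ for $i=2,3,4$. Then $a_3$ is anticomplete to $uav_1v_2a_2$. Also $a_4$, $ua$ and $a_2v_2v_3$ form $P_3+P_2+P_1$. This proves the claim.

Hence a clique cell and an independent cell of $G$ are never thick.

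**Step 3: two independent types.** An independent type with at least two vertices has at most one neighbor in the triangle. So two such types are anticomplete to a common vertex, and together they are $H'$-free.

For $H'\ne P_5$ they therefore contain no $2P_3$, and no thick partners. The same holds if both types lie in one neighborhood.

Otherwise $H'=P_5$, and some $x\in X_0$ is complete to one type and anticomplete to the other. The components of a bipartite $P_5$-free graph are $2P_2$-free. At most two of them are nontrivial, since three edges together with $x$ contain $P_5+P_1$.

Add one vertex from each nontrivial component to $X_0$. After refinement, each cell that has a neighbor in the other type lies in a single component. So no cells from these two types are partners.

Thus $G$ has no thick partners, contradicting Lemma 6. This completes the proof of Theorem 3. □
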